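\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\LT}{LT}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\numberwithin{equation}{section}

\title{Strict units of truncated polynomial rings and a counterexample to Fung's conjecture}
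\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $t$-th homotopy group of the strict units of $H\F_2[u]/u^{n+1}$, $\deg u=2$, whenever $n\le 16t+55$. This covers all homotopy groups for $n\le 55$, and for larger $n$ all but at most the lowest $1/32$ of the degrees in which they can be nonzero. The groups were previously computed for $n\le 8$. We also disprove Fung's conjecture that $\ker \Sq^{8k+1}=\im\Sq^{4k+1}$ in $H^*H\Z$ in degrees up to $8k+1$. It fails for $k=111$, and the dimension of the quotient in this range is unbounded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A unit of a commutative ring is the same thing as a homomorphism from $\Z$ to its group of units. For an $E_\infty$-ring $R$, with spectrum of units $gl_1R$, these two notions differ.

\begin{defn}[Hopkins--Lurie]
The space of \emph{strict units} of $R$ is
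\[\Gm(R)=\Map(H\Z,gl_1R)\simeq\CAlg(\Sigma^\infty_+\Z,R).\]
\end{defn}

Strict units are now known for Lubin--Tate theories \cite{BSY22}, for the sphere and spherical Witt vectors \cite{Car22}, for many spherical group rings \cite{CNY24}, for $K(\Z)$ \cite{CL24}, and for topological modular forms \cite{LL26}. These results do not treat algebras over $H=H\F_2$ with higher homotopy, where the whole Steenrod algebra $\cA$ enters the answer. The basic examples are the $E_\infty$-rings
\[A_n=H[u]/u^{n+1},\qquad A_\infty=H[u],\qquad \deg u=2,\]
associated to the ordinary graded rings $\F_2[u]/u^{n+1}$ and $\F_2[u]$. Their unit spectra go back to Segal \cite{Seg75}, and their strict units were studied by Fung \cite{Fun19}. We know of no later work on this computation.

Fung tabulated $\pi_*\Gm(A_n)$ for $n\le 8$ \cite[\S3.4]{Fun19}. He used a spectral sequence with a copy of $H^*H\Z=\cA/\cA\Sq^1$ for each power $u^k$, and first differential
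\[d_1(u^k\theta)=u^{2k}\Sq^{2k+1}\theta.\]
Its $E_2$-page is governed by the homology of the Adem relation $\Sq^{2k+1}\Sq^{k+1}=0$. On the basis of computer calculations he proposed the following.

\begin{conj}[{Fung \cite[\S3.5]{Fun19}}]\label{conj}
For every $k\ge0$, the kernel of $\Sq^{8k+1}$ on $\cA/\cA\Sq^1$ equals the image of $\Sq^{4k+1}$ in degrees at most $8k+1$.
\end{conj}

This would remove all $u^k$ with $4\mid k$ from the $E_2$-page for $A_\infty$. The spectral sequence would then collapse, giving $\pi_*\Gm(A_\infty)$ up to extensions.

Our first result replaces Fung's table by a formula. Let $M\subset\cA$ be the span of the admissible monomials that do not end in $\Sq^1$. It maps isomorphically to $\cA/\cA\Sq^1$, and $m(d)=\dim M_d$ is the number of partitions of $d$ into parts $2,3,7,15,31,\dots$. For $a\ge1$ and $t\ge0$, let $X(a,t)\subset M_{a-t}$ be the span of those admissible monomials that begin with
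\[\Sq^{2i}\Sq^i\quad\text{if }a=4i-3,\qquad\qquad \Sq^{4i}\Sq^{2i}\Sq^i\quad\text{if }a=8i-4.\]
For all other $a$ let $X(a,t)=0$. Put
\[\rho(a,t)=\sum_{j\ge0,\ 2^j\mid a}(-1)^j\Bigl(m(2^{-j}a-t-j)-\dim X(2^{-j}a,t+j)\Bigr).\]

\begin{thm}\label{thm:main}
Let $t\ge0$ and $1\le n\le 16t+55$. Then $\pi_t\Gm(A_n)$ is an $\F_2$-vector space of dimension
\[\sum_{k=1}^n m(2k-t)-\sum_{k=1}^{\lfloor n/2\rfloor}\bigl(\rho(2k,t)+\rho(2k,t+1)\bigr).\]
For $t\ge1$, the group $\pi_t\Gm(A_n)$ is an $\F_2$-vector space for every $n\le\infty$.
\end{thm}

The groups vanish for $t>2n$, and the formula covers all $t\ge(n-55)/16$. In particular it is complete for $n\le55$. Our second result settles the conjecture.

\begin{thm}\label{thm:counter}
Conjecture \ref{conj} is false for $k=16i-1$ whenever $i\ge7$. The element
\[\Sq^{64i}\Sq^{32i}\Sq^{16i}\Sq^{8i}\Sq^{4i}\Sq^{2i}\Sq^i\in\cA/\cA\Sq^1\]
has degree $127i\le 8k+1$, is killed by $\Sq^{8k+1}$, and is not in the image of $\Sq^{4k+1}$.
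\end{thm}

The conjecture cannot be repaired by asking for $k$ to be divisible by a higher power of $2$, or by lowering the degree bound by a constant (corollary \ref{cor:unbounded}). The new classes also give nontrivial homotopy classes of strict units of truncated polynomial rings (theorem \ref{thm:survive}). We do not obtain the ranks for $n>16t+55$; section \ref{sec:open} says what is missing.

\subsection*{Outline}
In section \ref{sec:adem} we compute the homology of the Adem relation in a range, by finding leading terms in the admissible basis. In section \ref{sec:counter} we prove theorem \ref{thm:counter}. We then show that homology classes in $\cA$, however large their degree, reappear in the range relevant to strict units. In section \ref{sec:post} we return to the Postnikov tower of $gl_1A_n$, rule out higher differentials and extensions in our range, and prove theorem \ref{thm:main}.

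\section{The homology of an Adem relation}\label{sec:adem}

We set $\Sq^0=1$ and $\Sq^i=0$ for $i<0$. For $k\in\Z$ and a left $\cA$-module $P$, write
\[\cH_k(P)=\ker(\Sq^{2k+1}\colon P\to P)/\im(\Sq^{k+1}\colon P\to P),\qquad \cH_k=\cH_k(\cA/\cA\Sq^1).\]

\subsection{Words}
As in \cite{Fun19}, write $\beta_b=\Sq^{b+1}$. A \emph{word} is a finite sequence of integers $B=(b_1,\dots,b_s)$. We put $\beta_B=\beta_{b_1}\cdots\beta_{b_s}$ and $\abs B=b_1+\dots+b_s$, so the degree of $B$ is $\abs B+s$. The word is \emph{admissible} if $b_j>2b_{j+1}$ for all $j<s$. It is \emph{basic} if in addition all its entries are positive. The basic words, including the empty word, index the admissible basis of $M$.

For $a\le2b$ the Adem relation reads
\begin{equation}\label{eq:adem}
\beta_a\beta_b=\sum_{0\le 2r\le N}\binom{N-r}{r}\beta_{2b-r}\beta_{a-b+r},\qquad N=2b-a-1.
\end{equation}
Every pair on the right is admissible. Two special cases are
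\begin{equation}\label{eq:small}
\beta_{2b}\beta_b=0,\qquad\beta_{2b-1}\beta_b=\beta_{2b}\beta_{b-1}.
\end{equation}
The relation \eqref{eq:adem} also holds in $\cA$ for negative $a$: if $a=-1$ only the term $r=b$ is nonzero, and if $a\le-2$ both sides vanish.

Let $\cQ$ be the $\F_2$-algebra generated by symbols $\beta_b=\Sq^{b+1}$, $b\in\Z$, subject only to \eqref{eq:adem}. This is May's algebra of generalized Steenrod operations \cite{May70}. It is graded by length and maps onto $\cA$. For $i\in\Z$, the \emph{shift by $i$} adds $(2^{s-1}i,\dots,2i,i)$ to each word of length $s$. It preserves \eqref{eq:adem}, since $N$ is unchanged, and so defines a linear automorphism of $\cQ$.

For a nonempty word $B$ put
\[\mu(B)=\max_j 2^{j-1}b_j,\qquad\varepsilon(B)=\min_j\,(b_j-b_{j+1}-\dots-b_s).\]

\begin{lem}\label{lem:bounds}
In $\cQ$, every $\beta_B$ is a sum of terms $\beta_C$ with $C$ admissible, of the same length and degree as $B$, and with $\mu(C)\le\mu(B)$ and $\varepsilon(C)\ge\varepsilon(B)$.
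\end{lem}
\begin{proof}
Consider replacing adjacent entries $(a,b)$ by a pair $(2b-r,a-b+r)$ from \eqref{eq:adem}. Since $2b-r\le2b$ and $a-b+r<b$, the value of $\mu$ does not increase. Let $T$ be the sum of the later entries. Among the numbers whose minimum is $\varepsilon$, only two change, and their new values satisfy
\[(2b-r)-(a-b+r)-T>(a-b+r)-T\ge a-b-T.\]
So $\varepsilon$ does not decrease. Each replacement makes the word lexicographically larger. There are finitely many words of given length and degree with $\mu$ bounded above, so the process stops.
\end{proof}

\begin{cor}\label{cor:M}
If $B$ is basic and $a>\abs B$, then $\beta_a\beta_B\in M$. In particular $\Sq^{a+1}M_d\subset M$ whenever $a\ge1$ and $d\le a$.
\end{cor}
\begin{proof}
We have $\varepsilon(a,B)\ge1$, and an admissible word with $\varepsilon\ge1$ is basic.
\end{proof}

In these degrees we may therefore compute $\cH_k$ inside $\cA$. The next relation is of a standard kind, obtainable by Kristensen's stripping method \cite{Kri65,Woo98}, and we do not claim it as new. The case $s=j=3$ is proved that way in \cite[\S2.3]{Fun19}.

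\begin{lem}\label{lem:relation}
For $i\in\Z$ and $1\le j\le s$, we have $\Sq^{2^si-j}\Sq^{2^{s-1}i}\cdots\Sq^{2i}\Sq^i=0$ in $\cQ$, and hence in $\cA$.
\end{lem}
\begin{proof}
By shifting we may take $i=0$. The word is then $B=(-j-1,-1,\dots,-1)$, of length $s+1$, with $\mu(B)=-2$ and $\abs B\ge-2s-1$. An admissible word $C$ of length $s+1$ with first entry at most $-2$ has all entries at most $-2$, so $\abs C\le-2s-2$. The sum in lemma \ref{lem:bounds} is therefore empty.
\end{proof}

\subsection{Leading terms}
Order the basic words of each degree lexicographically from the left. For $0\neq y\in M_d$ let $\LT(y)$ be the largest word occurring in $y$. We shall pair off words by leading terms, as in the Curtis algorithm for the lambda algebra \cite{Tan85}. For a basic word $B$ of length $s$, set $b_{s+1}=0$ and
\[\delta_j=b_j-2b_{j+1},\qquad\sigma_j(B)=b_1+\dots+b_{j-1}+2b_j\qquad(1\le j\le s).\]
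Since $\sigma_j-\sigma_{j+1}=\delta_j\ge1$, the $\sigma_j$ are strictly decreasing.

\begin{defn}
A basic word $B$ is \emph{$a$-critical at $j$} if $\sigma_j(B)=a$. There is at most one such $j$. The word is \emph{evenly $a$-critical} if in addition $b_1,\dots,b_{j-1}$ are all even.
\end{defn}

\begin{lem}\label{lem:step}
Let $B=(b_1,B')$ be basic, with $\abs B<a\le2b_1$. Put $N=2b_1-a-1$ and $y_r=\beta_{a-b_1+r}\beta_{B'}\in M$. Suppose that $r$ is the least integer with $0\le2r\le N$ and $\binom{N-r}{r}y_r\ne0$, and that $r<2\delta_1$. Then
\[\LT(\beta_a\beta_B)=(2b_1-r,\LT(y_r)).\]
\end{lem}
\begin{proof}
We have $\beta_a\beta_B=\sum_l\binom{N-l}{l}\beta_{2b_1-l}\,y_l$. By lemma \ref{lem:bounds}, each word $C$ in $y_l$ has first entry at most $\max(a-b_1+l,2b_2)$. If $l<2\delta_1$, then $2b_1-l$ exceeds twice this number, so $(2b_1-l,C)$ is already basic. If $l\ge2\delta_1$, then $B'$ is nonempty and $\mu(2b_1-l,a-b_1+l,B')=4b_2$. Such a summand contributes only words with first entry at most $4b_2<2b_1-r$.
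\end{proof}

\begin{prop}\label{prop:LT}
Let $B$ be basic and $a>\abs B$. In each of the following cases $\beta_a\beta_B$ is nonzero, with the leading term shown.
\begin{enumerate}[(a)]
\item If $B$ is not $a$-critical, let $j$ be the least index with $\sigma_j(B)<a$, or $j=s+1$ if there is none. The leading term is
\[(2b_1,\dots,2b_{j-1},\ a-b_1-\dots-b_{j-1},\ b_j,\dots,b_s).\]
This word is evenly $2a$-critical. Every evenly $2a$-critical word $C$ with $\abs C<2a$ arises in this way from exactly one $B$.
\item If $B$ is $a$-critical at $2$ and $\delta_1\ge3$ is odd, the leading term is
\[(2b_1-1,\ 2b_2+1,\ b_2,\dots,b_s).\]
\item If $B$ is $a$-critical at $3$ and $\delta_2\ge3$ is odd, the leading term is
\[(2b_1,\ 2b_2-1,\ 2b_3+1,\ b_3,\dots,b_s).\]
\item If $B$ is $a$-critical at $3$, $\delta_2=1$, and $\delta_1\in\{5,9,13,\dots\}$, the leading term is
\[(2b_1-2,\ 2b_2+1,\ b_2,\ b_3,\dots,b_s).\]
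\end{enumerate}
For fixed $a$, distinct words $B$ covered by (a)--(d) have distinct leading terms.
\end{prop}
\begin{proof}
(a) If $j=1$, then $(a,B)$ is basic. Otherwise $a<2b_1$. Since $\sigma_l(B')=\sigma_{l+1}(B)-b_1$, the word $B'$ is not $(a-b_1)$-critical. The formula follows by induction from lemma \ref{lem:step} with $r=0$, and the resulting word is evenly $2a$-critical at $j$.

Conversely, if $C$ is evenly $2a$-critical at $j$, the only candidate is $B=(c_1/2,\dots,c_{j-1}/2,c_{j+1},\dots)$. The inequalities $c_{j-1}/2>c_j>2c_{j+1}$ show that $B$ is basic and that $\sigma_{j-1}(B)>a>\sigma_j(B)$, where we omit inequalities involving missing entries. Also $\abs B=\abs C-a<a$.

(b) Here $a=b_1+2b_2$ and $N=\delta_1-1\ge2$. By \eqref{eq:small}, $y_0=\beta_{2b_2}\beta_{b_2}\cdots=0$. The monomial $y_1$ is basic and its coefficient $N-1$ is odd. Apply lemma \ref{lem:step} with $r=1$.

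(c) Apply (b) to $a-b_1$ and $B'$, and then lemma \ref{lem:step} with $r=0$.

(d) Here $b_2=2b_3+1$, so $a-b_1=2b_2-1$ and $N=\delta_1$. By \eqref{eq:small},
\[y_0=\beta_{2b_2-1}\beta_{b_2}\beta_{b_3}\cdots=\beta_{2b_2}\beta_{2b_3}\beta_{b_3}\cdots=0,\qquad y_1=\beta_{2b_2}\beta_{b_2}\cdots=0.\]
The monomial $y_2$ is basic, and $\binom{N-2}{2}$ is odd because $N-2\equiv3\pmod4$. Apply lemma \ref{lem:step} with $r=2$.

Within each case the leading term $C$ determines $B$. It also determines the case. In (a) it is evenly $2a$-critical. In (b) it is $2a$-critical at $3$ with $c_1$ odd. In (c) and (d) it is $2a$-critical at $4$ with $c_2$ odd, and $c_2-2c_3$ equals $2\delta_2-3\ge3$ in (c) and $1$ in (d).
\end{proof}

\subsection{The homology in a range}
Words that are critical at a late position occur only for large $a$.

\begin{lem}\label{lem:range}
If a basic word of degree $a-t$ is $a$-critical at $j$, then $a\ge2^j(t+j+1)-j-1$.
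\end{lem}
\begin{proof}
We have $t=\sigma_j(B)-\abs B-s=b_j-(b_{j+1}+\dots+b_s)-s\le b_j-j$. Admissibility gives $b_l+1\ge2^{j-l}(b_j+1)$ for $l<j$. Summing, $a=\sigma_j(B)\ge2^j(b_j+1)-j-1$.
\end{proof}

\begin{thm}\label{thm:kernel}
Let $a\ge1$ and $t\ge0$. The kernel of $\Sq^{a+1}$ on $M_{a-t}$ is
\[\begin{cases}X(a,t),& a\text{ odd},\ a\le8t+27,\\
X(a,t)\oplus\Sq^{a/2+1}M_{a/2-t-1},& a\text{ even},\ a\le16t+74.\end{cases}\]
Thus for $1\le k\le8t+37$, the group $\cH_k$ in degree $2k-t$ is $X(2k,t)$. It vanishes unless $k\equiv2\pmod4$.
\end{thm}
\begin{proof}
Let $I=\beta_{a/2}M_{a/2-t-1}$ if $a$ is even, and $I=0$ if $a$ is odd. Let $X=X(a,t)$, and let $R\subset M_{a-t}$ be the span of the words covered by proposition \ref{prop:LT}. By corollary \ref{cor:M}, $I\subset M_{a-t}$. Multiplication by $\beta_a$ kills $I$ by \eqref{eq:small}, kills $X$ by lemma \ref{lem:relation}, and is injective on $R$ by proposition \ref{prop:LT}.

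We claim that every basic word $B$ of degree $a-t$ lies in $R$, lies in $X$, or is the leading term of an element of $I$. We may assume that $B$ is $a$-critical at some $j$.

Suppose $a$ is odd. Then $j\ne1$, and $j\le2$ by lemma \ref{lem:range}. So $a=b_1+2b_2$ and $\delta_1$ is odd. If $\delta_1\ge3$ we are in case (b). If $\delta_1=1$, then $B=(2i-1,i-1,\dots)$ with $a=4i-3$, and $B$ lies in $X$.

Suppose $a$ is even, so that $j\le3$ by lemma \ref{lem:range}. If $B$ is evenly $a$-critical, it is the leading term of an element of $I$, by case (a) applied to $a/2$. This covers $j=1$ and $j=2$. Otherwise $j=3$ and $b_1,b_2$ are both odd, so $\delta_1,\delta_2$ are odd. There are four possibilities.
\begin{itemize}
\item If $\delta_2\ge3$, we are in case (c).
\item If $\delta_2=1$ and $\delta_1\in\{5,9,\dots\}$, we are in case (d).
\item If $\delta_2=\delta_1=1$, then $B=(4i-1,2i-1,i-1,\dots)$ with $a=8i-4$, and $B$ lies in $X$.
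\item If $\delta_2=1$ and $\delta_1\equiv3\pmod4$, let $C=((b_1+1)/2,b_3,\dots,b_s)$. Then $c_1-2c_2=(\delta_1+3)/2$ is odd and at least $3$, the word $C$ is $(a/2)$-critical at $2$, and $\abs C=\abs B-a/2<a/2$. By case (b), $B=\LT(\beta_{a/2}\beta_C)$.
\end{itemize}
This proves the claim. Induction on the lexicographic order gives $M_{a-t}=R+X+I$. Hence the kernel of $\beta_a$ is $X+I$, and its image is $\beta_aR$.

It remains to see that $X\cap I=0$ when $a=8i-4$. Apply the description of the image to $(a/2,t+1)$. Since $a/2$ is even, case (b) does not occur. So the leading term of a nonzero element of $I$ is either evenly $a$-critical or $a$-critical at $4$. The words spanning $X$ are $a$-critical at $3$ with odd first entry, so they are neither.
\end{proof}

\begin{cor}\label{cor:rank}
Let $a\ge1$ and $t\ge0$. If $a$ is even and $a\le16t+55$, or $a$ is odd and $a\le8t+27$, then $\Sq^{a+1}$ has rank $\rho(a,t)$ on $M_{a-t}$.
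\end{cor}
\begin{proof}
For odd $a$ the rank is $m(a-t)-\dim X(a,t)$. For even $a$ we must also subtract the rank for the pair $(a/2,t+1)$, which again satisfies the hypothesis. Now induct on $a$.
\end{proof}

\begin{rem}
Theorem \ref{thm:kernel} proves conjecture \ref{conj} in degrees at most $\min(8k,(15k+9)/2)$. The classes $\Sq^{4i}\Sq^{2i}\Sq^i\in\cH_{4i-2}$ were found by Fung \cite[\S2.3]{Fun19}. The theorem says that in its range their admissible right multiples form a basis of the homology.
\end{rem}

\section{Counterexamples}\label{sec:counter}

\subsection{An explicit family}
We detect classes using the dual Steenrod algebra $\cA_*=\F_2[\xi_1,\xi_2,\dots]$. Let $S\colon\cA_*\to\cA_*[z]$ be the ring homomorphism with
\[S(\xi_j)=\xi_j+z^{2^{j-1}}\xi_{j-1},\qquad\xi_0=1,\]
and let $S_a(f)$ be the coefficient of $z^a$ in $S(f)$. Milnor's coproduct formula \cite{Mil58} gives
\begin{equation}\label{eq:dual}
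\langle\Sq^ay,f\rangle=\langle y,S_a(f)\rangle.
\end{equation}
Iterating, $\langle\Sq^{a_1}\cdots\Sq^{a_s},f\rangle$ is the coefficient of $z_1^{a_1}\cdots z_s^{a_s}$ in the image of $f$ under a ring homomorphism $\cA_*\to\F_2[z_1,\dots,z_s]$. This homomorphism sends $\xi_s$ to $z_1^{2^{s-1}}\cdots z_{s-1}^2z_s$. Therefore, for $i\ge0$,
\begin{equation}\label{eq:shift}
\langle\Sq^{a_1+2^{s-1}i}\cdots\Sq^{a_s+i},\xi_s^if\rangle=\langle\Sq^{a_1}\cdots\Sq^{a_s},f\rangle.
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:counter}]
Let $\theta=\Sq^{64i}\cdots\Sq^{2i}\Sq^i\in M$. We have $8k+1=128i-7$, which is at least $127i$ for $i\ge7$. Lemma \ref{lem:relation} with $s=j=7$ gives $\Sq^{8k+1}\theta=0$.

Suppose that $\theta\equiv\Sq^{64i-3}y$ modulo $\cA\Sq^1$. We may take $y\in M$. Its degree is $63i+3\le64i-4$, so $\Sq^{64i-3}y\in M$ by corollary \ref{cor:M}, and $\theta=\Sq^{64i-3}y$ holds in $\cA$. Now $\langle\theta,\xi_7^i\rangle=1$ by \eqref{eq:shift}. But $S(\xi_7^i)=(\xi_7+z^{64}\xi_6)^i$ is a polynomial in $z^{64}$, so $\langle\Sq^{64i-3}y,\xi_7^i\rangle=0$ by \eqref{eq:dual}. This is a contradiction.
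\end{proof}

\subsection{Moving classes into range}
Let $\phi\in\cA_d$, $s\ge\max(d,1)$ and $i\ge2$. Expand $\phi$ in admissible monomials, pad each on the right with copies of $\Sq^0$ until it has length $s$, and shift by $i$. We denote the result by $\phi^\sharp\in M_{d+(2^s-1)i}$. The class $\theta$ above is $1^\sharp$ for $s=7$, and it comes from $1\in\cH_{-4}(\cA)$. The same construction applies to any homology class.

\begin{thm}\label{thm:universal}
Let $k_0\in\Z$ and $d,t\ge0$, and suppose that $i=t+d-2k_0\ge2$. For all sufficiently large $s$, the following hold with $k=k_0+2^{s-1}i$ and $\phi\in\cA_d$.
\begin{enumerate}[(a)]
\item If $\Sq^{2k_0+1}\phi=0$, then $\Sq^{2k+1}\phi^\sharp=0$.
\item If $\phi^\sharp\in\Sq^{k+1}\cA+\cA\Sq^1$, then $\phi\in\Sq^{k_0+1}\cA$.
\end{enumerate}
The degree of $\phi^\sharp$ is $2k-t$, so $\dim(\cH_k)_{2k-t}\ge\dim\cH_{k_0}(\cA)_d$.
\end{thm}
\begin{proof}
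Since $\cA_d$ is finite, it is enough to treat one $\phi$ at a time.

(a) Fix $\ell\ge\max(d,1)$, and let $\tilde\phi\in\cQ$ be the admissible expansion of $\phi$ padded to length $\ell$. By lemma \ref{lem:bounds}, $\Sq^{2k_0+1}\tilde\phi$ is a sum in $\cQ$ of distinct admissible monomials of length $\ell+1$. Those ending in a negative square map to zero in $\cA$. The others are padded admissible monomials, and map to distinct basis elements of $\cA$. Since the sum maps to zero, every monomial in it ends in some $\Sq^{-j}$ with $j\ge1$.

By lemma \ref{lem:relation}, $\Sq^{-j}(\Sq^0)^j=0$ in $\cQ$. So $\Sq^{2k_0+1}\tilde\phi\,(\Sq^0)^{s-\ell}=0$ in $\cQ$ for large $s$. Shifting this relation by $i$ gives $\Sq^{2k+1}\phi^\sharp=0$.

(b) Take $s$ so large that $k\ge1$ and $k_0+1+2^{s-1}>d$. By corollary \ref{cor:M}, the hypothesis gives $\phi^\sharp=\Sq^{k+1}y$ in $\cA$ for some $y\in M_{k-t-1}$. For $f\in\cA_*$ of degree $d$,
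\[S_{k+1}(\xi_s^if)=\sum_{l=0}^i\binom il\xi_s^l\xi_{s-1}^{i-l}S_{k_0+1+2^{s-1}l}(f)=\xi_{s-1}^iS_{k_0+1}(f),\]
because $S_a(f)=0$ for $a>d$. Define $y'\in\cA$ by $\langle y',h\rangle=\langle y,\xi_{s-1}^ih\rangle$. Then \eqref{eq:shift} and \eqref{eq:dual} give
\[\langle\phi,f\rangle=\langle\phi^\sharp,\xi_s^if\rangle=\langle y',S_{k_0+1}(f)\rangle=\langle\Sq^{k_0+1}y',f\rangle.\]
Hence $\phi=\Sq^{k_0+1}y'$.
\end{proof}

Write $\nu_2$ for the $2$-adic valuation.

\begin{cor}\label{cor:unbounded}
Fix $j\ge1$ and $t\ge0$. As $k$ runs over the positive integers with $\nu_2(k)=j$, the dimension of $(\cH_k)_{2k-t}$ is unbounded.
\end{cor}
\begin{proof}
Take $k_0=-2^j$. Then $\Sq^{2k_0+1}=\Sq^{k_0+1}=0$, so $\cH_{k_0}(\cA)_d=\cA_d$, whose dimension is unbounded in $d$. For $s>j+1$ we have $\nu_2(k)=j$.
\end{proof}

\section{The Postnikov tower of \texorpdfstring{$gl_1A_n$}{gl1(An)}}\label{sec:post}

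\subsection{The Postnikov spectral sequence}
A graded commutative $\F_2$-algebra, viewed as a commutative dga with zero differential, functorially determines an $E_\infty$-$H$-algebra. We use the same two facts about unit spectra as \cite[\S3.1]{Fun19}. Let $w$ have any degree $d\ge1$.

\begin{prop}[{Lawson, Mathew--Stojanoska \cite[Prop.~5.2.2]{MS16}}]\label{prop:MS}
The spectrum $gl_1H[w]/w^3$ is the fiber of $\Sq^{d+1}\colon\Sigma^dH\to\Sigma^{2d+1}H$.
\end{prop}

\begin{prop}[Steiner \cite{Ste79}]\label{prop:Steiner}
There is a splitting $gl_1H[w]\simeq\prod_{q\text{ odd}}g_q(w)$, where $\pi_*g_q(w)$ has basis $\{w^{2^jq}\}_{j\ge0}$.
\end{prop}
\begin{proof}
We include an argument, since we need odd as well as even $d$. For odd $l$, let $K$ be a finite extension of $\F_2$ containing the group $\mu_l$ of all $l$-th roots of unity, with Galois group $\Gamma$. Put $Y=\tau_{\ge1}gl_1HK[w]$ and $Y'=\tau_{\ge1}gl_1HK[w^l]$. The group $\mu_l\rtimes\Gamma$ acts on $Y$, with $\mu_l$ scaling $w$. Since $l$ is odd, the $\Gamma$-equivariant composite $Y'\to Y\to Y_{h\mu_l}$ is an equivalence. By the normal basis theorem, $Y^{h\Gamma}\simeq gl_1H[w]$.

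Taking homotopy fixed points of $Y\to Y_{h\mu_l}\simeq Y'\to Y$ gives a self-map $p_l$ of $gl_1H[w]$. It fixes $w^k$ if $l\mid k$ and kills it otherwise. Define $g_q(w)$ as the telescope of a sequence in which $p_q$ and each $1-p_{lq}$, for odd $l\ge3$, occur infinitely often. It has the stated homotopy groups, so the map from $gl_1H[w]$ to the product of the telescopes is an equivalence.
\end{proof}

We have $gl_1A_n=\tau_{\le2n}gl_1H[u]$. Mapping $H\Z$ into its Postnikov tower gives the spectral sequence of \cite[\S3.2]{Fun19}, which we index by
\[E_1^{k,t}=u^k\,H^{2k-t}(H\Z)\cong u^kM_{2k-t},\qquad1\le k\le n,\quad t\in\Z.\]
For finite $n$ and $t\ge0$, the groups $E_\infty^{k,t}$ are the quotients of a finite filtration of $\pi_t\Gm(A_n)$. By proposition \ref{prop:Steiner}, the only possible differentials are $d_r\colon E_r^{k,t}\to E_r^{2^rk,t-1}$. Proposition \ref{prop:MS} and naturality along $w\mapsto u^k$ give $d_1(u^k\theta)=u^{2k}\Sq^{2k+1}\theta$ when $2k\le n$.

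For odd $k$, the classes $u^k\Sq^{k+1}y$ are not boundaries. We show that they are permanent cycles by adjoining a square root of $u^k$.

\begin{lem}\label{lem:root}
For every $k\ge1$, the map $\Sq^{k+1}\colon\Sigma^{k-1}H\to\Sigma^{2k}H$ lifts to $\tau_{\ge2k}gl_1H[u]$.
\end{lem}
\begin{proof}
Let $\deg w=k$. The fiber sequence $\tau_{\ge2k}g_1(w)\to g_1(w)\to\Sigma^kH$ has a connecting map $\Sigma^{k-1}H\to\tau_{\ge2k}g_1(w)$, which lifts $\Sq^{k+1}$ by proposition \ref{prop:MS}. The composite
\[g_1(w^2)\to gl_1H[w^2]\to\tau_{\ge2k}gl_1H[w]\to\tau_{\ge2k}g_1(w)\]
is an isomorphism on homotopy groups. So $\Sq^{k+1}$ lifts to $g_1(w^2)$, and hence to $gl_1H[w^2]$. Now apply the ring map $w^2\mapsto u^k$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $t\ge0$ and $n\le16t+55$. Every $d_1$-cycle in $E_1^{k,t}$ is a sum of classes that lift to maps $\Sigma^tH\Z\to\tau_{\ge2k}gl_1A_n$ factoring through a suspension of $H$.
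\end{prop}
\begin{proof}
Let $Y$ be the factor of $\tau_{\ge2k}gl_1A_n$, in the splitting of proposition \ref{prop:Steiner}, whose homotopy contains $u^k$. If $2k>n$, then $Y\simeq\Sigma^{2k}H$ and there is nothing to prove.

Suppose $2k\le n$. By theorem \ref{thm:kernel}, a cycle is a sum of a class $u^k\Sq^{k+1}y$ and a class $u^k\theta$ with $\theta\in X(2k,t)$. The first has a lift factoring through $\Sigma^{k-1}H$, by lemma \ref{lem:root}. If $\theta\ne0$, then $2k=8i-4$ and $7i\le2k-t$. Thus $i\ge t+4$, and
\[4k=16i-8\ge16t+56>n.\]
So $Y$ is the fiber of $\Sq^{2k+1}\colon\Sigma^{2k}H\to\Sigma^{4k+1}H$. The relation $\Sq^{2k+1}\theta=0$ holds in $\cA$, so $\theta\colon\Sigma^tH\to\Sigma^{2k}H$ lifts to $Y$. Precompose with $\Sigma^tH\Z\to\Sigma^tH$.
\end{proof}

\subsection{Extension problems}
In positive degrees there are no extensions, for a general reason. The argument is a formal comparison with the strict additive group; compare \cite[\S1.6]{Lur18}.

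\begin{prop}\label{prop:torsion}
If $A$ is an $E_\infty$-$H\F_p$-algebra, then $\pi_t\Gm(A)$ is killed by $p$ for all $t\ge1$.
\end{prop}
\begin{proof}
Let $\deg x=0$. By the universal property of localization, $\Gm(A)\simeq\CAlg_{H\F_p}(H\F_p[x^{\pm1}],A)$ is a union of components of $G=\CAlg_{H\F_p}(H\F_p[x],A)$. The functor from ordinary commutative $\F_p$-algebras to $E_\infty$-$H\F_p$-algebras preserves finite coproducts. So the Hopf algebra structure with $x$ primitive makes $G$ a grouplike $H$-space. Multiplication by $p$ on $G$ is induced by $x\mapsto px=0$, and is null. All components of $G$ are equivalent, so their homotopy groups are killed by $p$.
\end{proof}

\subsection{The homotopy groups of \texorpdfstring{$\Gm(A_n)$}{Gm(An)}}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $n\le16t+55$. By proposition \ref{prop:lift} for $t$ and $t+1$, no $d_r$ with $r\ge2$ leaves or enters degree $t$. Hence $E_\infty^{*,t}=E_2^{*,t}$. The lifts in that proposition generate every filtration quotient, so they generate the abelian group $\pi_t\Gm(A_n)$. Each factors through a suspension of $H$ and so has order at most $2$. Thus $\pi_t\Gm(A_n)$ is an $\F_2$-vector space of dimension $\dim E_2^{*,t}$.

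The dimension of $E_1^{*,t}$ is $\sum_{k\le n}m(2k-t)$. By corollary \ref{cor:rank}, the outgoing and incoming $d_1$ have ranks $\sum_{k\le n/2}\rho(2k,t)$ and $\sum_{k\le n/2}\rho(2k,t+1)$. This gives the formula. The last assertion is proposition \ref{prop:torsion}.
\end{proof}

Here are the first values of the formula.
\[
\begin{array}{c|cccccccccccccccc}
\hline
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\
\hline
\dim\pi_0&1&2&4&5&8&10&15&18&26&31&42&50&65&77&99&114\\
\dim\pi_1&0&0&1&2&5&7&11&14&21&26&37&44&58&69&88&102\\
\dim\pi_2&1&1&2&3&5&7&11&14&20&25&34&41&55&65&83&97\\
\hline
\end{array}
\]

\begin{rem}
For $t\ge1$ and $n\le8$ the formula agrees with the table in \cite[\S3.4]{Fun19}. For $t=0$ and $n=2,3,6,7,8$, the entries printed there are smaller by one. The case $n=2$ can be checked directly: $u\Sq^2$ is a cycle because $\Sq^3\Sq^2=0$, and $u^2\Sq^4$ is not a boundary because $H^1H\Z=0$. So $\pi_0\Gm(A_2)$ has order $4$.
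\end{rem}

In the range of theorem \ref{thm:main}, a power $u^k$ with $4\mid k$ contributes only when $2k>n$, that is, when the truncation has removed the target of $d_1$. Outside that range this is no longer so.

\begin{thm}\label{thm:survive}
Let $j\ge1$ and $D\ge1$, and let $t\ge0$ be even. There are infinitely many $k$ with $\nu_2(k)=j$ for which $u^kM_{2k-t}$ contains a $D$-dimensional space $V$ of $d_1$-cycles with the following properties.
\begin{enumerate}[(a)]
\item For $k\le n\le\infty$, no nonzero element of $V$ is a boundary on any page of the spectral sequence for $A_n$.
\item For $2k\le n<4k$, the space $V$ embeds in $E_\infty^{k,t}$.
\end{enumerate}
\end{thm}
\begin{proof}
Choose an even $d$ and $D$ admissible monomials $\phi\in\cA_d$ involving only even squares. Apply theorem \ref{thm:universal} with $k_0=-2^j$ and $s$ large, and let $V$ be spanned by the cycles $u^k\phi^\sharp$. Since $i=t+d-2k_0$ is even, the $\phi^\sharp$ are distinct admissible monomials in even squares. Such monomials are linearly independent modulo the two-sided ideal generated by $\Sq^1$. This ideal is the annihilator of the Thom class in $H^*MU$ \cite{Mil60}.

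The map $MU\to H\Z$ therefore embeds $V$ in the $E_1$-page of the Postnikov spectral sequence for maps from $MU$ to $gl_1A_n$. That spectral sequence is concentrated in even degrees and has no differentials, so all boundaries map to zero in it. This proves (a). If $n<4k$, the targets of all $d_r$ with $r\ge2$ on $E_r^{k,t}$ vanish, and (b) follows.
\end{proof}

The same argument applies to the class of theorem \ref{thm:counter} with $i=8$. Thus $u^{508}\Sq^{512}\Sq^{256}\cdots\Sq^8$ detects a nonzero element of $\pi_0\Gm(A_n)$ for $1016\le n<2032$.

\subsection{What remains open}\label{sec:open}
We have not determined $\pi_t\Gm(A_n)$ for $n>16t+55$, and we do not know whether $k=111$ is the first failure of conjecture \ref{conj}. By theorem \ref{thm:universal}, a description of the whole $E_2$-page must account for the groups $\cH_k(\cA)$ in all degrees. The main topological question is the following.

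\begin{quest}
Does the spectral sequence for $\Gm(H[u])$ collapse at $E_2$ in degrees $t\ge0$?
\end{quest}

Conjecture \ref{conj} would have implied both this collapse and the vanishing of $E_\infty^{k,t}$ for $4\mid k$ and $t\ge0$. Theorem \ref{thm:survive} shows that at least one of these two conclusions is false. We do not know which.

\end{document}
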